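\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\id}{\mathrm{id}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[Affine weakly regular categories via homological functors]{The spectrum of an affine weakly regular category via homological functors}
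\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dell'Ambrogio and Stanley that identifies the Balmer spectrum of an affine weakly regular tensor triangulated category with the Zariski spectrum of its graded central ring. The key point is that all nonzero homological functors with values in vector spaces over a given residue field of this ring vanish on the same objects. Applied to two explicit functors, this yields both the injectivity and the surjectivity of the comparison map.
\end{abstract}

\maketitle

\section{Introduction and results}

Consider an essentially small tensor triangulated category $\cK$ with unit~$\unit$ and suspension~$\Sigma$. Two spaces are attached to it. One is the spectrum $\Spc\cK$ of prime thick tensor ideals~\cite{Balmer05}. The other is the space $\Spec R$ of homogeneous primes of the graded central ring
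\[
R:=\bigoplus_{i\in\mathbb Z}\Hom_\cK(\unit,\Sigma^i\unit).
\]
They are related by Balmer's comparison map $\rho\colon\Spc\cK\to\Spec R$ of~\cite{Balmer10}. Write $H^*X$ for the graded $R$-module $\bigoplus_i\Hom_\cK(\unit,\Sigma^iX)$.

This note gives a simpler proof of the following result of Dell'Ambrogio and Stanley \cite[Theorem~1.1 and Lemma~3.10]{DS}.

\begin{thm}\label{thm:main}
Suppose that:
\begin{enumerate}[\indent\rm(a)]
\item the only thick subcategory of $\cK$ containing $\unit$ is $\cK$ itself;
\item $R$ is graded noetherian and vanishes in odd degrees, and for each $\fp\in\Spec R$ the ideal $\fp R_\fp$ is generated by a finite regular sequence of homogeneous non-zero-divisors of~$R_\fp$.
\end{enumerate}
Then $\rho$ is a homeomorphism, with inverse $\fp\mapsto\{X\in\cK\mid (H^*X)_\fp=0\}$.
\end{thm}

Conditions (a) and (b) are called \emph{affine} and \emph{weakly regular} in~\cite{DS}, where the classification of the thick subcategories of $\cK$ is derived from the theorem.

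Our proof rests on a uniqueness statement, Proposition~\ref{prop:unique}. A homological functor with values in graded vector spaces over the residue field at $\fp$ is a direct sum of shifts of one fixed functor, defined by a Koszul object~$K$. All such nonzero functors therefore have the same kernel. Every prime $\cP$ over $\fp$ is such a kernel, namely that of
\[
X\longmapsto\Hom^*_{\cK/\cP}(\unit,K\otimes X),
\]
so $\rho$ is injective. The functors $X\mapsto\Hom^*_\cK(K,X\otimes Y)_\fp$ show that the common kernel is prime, so $\rho$ is surjective. Nakayama's lemma then takes care of the topology.

\begin{center} $***$ \end{center}

\begin{example}
The theorem applies to perfect modules over a commutative ring spectrum $A$ whose homotopy ring satisfies~(b). Shamir~\cite{Shamir} treated this case in finite Krull dimension. For even periodic~$A$, Mathew \cite[\S2]{Mathew} classified the thick subcategories by means of $A_\infty$ residue fields and a nilpotence theorem.
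\end{example}

The simplest earlier proof of the general theorem known to us is that of~\cite{DS}. It passes to the central localization $\cK_\fp$, splits the objects $X\otimes K$ there, and deduces that $K$ generates a minimal thick subcategory. Injectivity then comes from Balmer's cartesian square of spectra \cite[Theorems~3.6 and~5.4]{Balmer10}. Surjectivity is a separate theorem \cite[Theorem~7.3]{Balmer10}, and a further result is needed to pass from a bijection to a homeomorphism (see \cite[Lemma~2.2]{DS}, the erratum~\cite{DSerr} and \cite[Corollary~2.8]{Lau}). None of these results is used below. Apart from Verdier quotients and the action of~$R$, we need only the construction of $\rho$ as a continuous map.

Several ideas are borrowed. The two computations in Lemma~\ref{lemma:koszul} are those of \cite[Lemmas~3.1 and~3.4]{DS}, and the parity argument is familiar from \cite[Chapter~V]{EKMM}. Proposition~\ref{prop:unique} is an Eilenberg--Steenrod comparison argument. Its idea of lifting a basis also underlies the splitting in \cite[Proposition~3.6]{DS} and the freeness of modules over Morava $K$-theory~\cite{HS}. The last step uses Nakayama's lemma as in \cite[Lemma~2.5]{DS} and \cite[Lemma~5.11]{BIK}, and concludes as in \cite[Corollary~2.8]{Lau}. The simplification comes from comparing functors instead of decomposing objects: a single statement then applies to $\cK$ and to its Verdier quotients alike.

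\section{Recollections}

We assume (a) and (b) throughout. Modules and localizations are graded.

\subsection*{The central action}
A homogeneous $f\in R$ gives maps $f\cdot X:=f\otimes\id_X\colon X\to\Sigma^{|f|}X$, natural in~$X$. They make $\Hom^*(X,Y):=\bigoplus_i\Hom_\cK(X,\Sigma^iY)$ an $R$-module, and both composition and tensor product are $R$-bilinear \cite[\S3]{Balmer10}. No signs occur, since $R$ is even. The modules $\Hom^*(X,Y)$ are finitely generated: this holds for $X=Y=\unit$, and as $R$ is noetherian it is a thick condition in each variable.

For $\fp\in\Spec R$, every nonzero homogeneous element of $k(\fp):=R_\fp/\fp R_\fp$ is invertible, so every $k(\fp)$-module has a homogeneous basis. The graded Nakayama lemma says that a finitely generated $R_\fp$-module $M$ with $\fp M=M$ is zero.

\subsection*{Homological functors}
Let $F$ be a homological functor from $\cK$ to abelian groups, and put $F^*X:=\bigoplus_iF(\Sigma^iX)$. This is an $R$-module, on which $f$ acts by the maps $F(f\cdot\Sigma^iX)$. By naturality, morphisms in $\cK$ and natural transformations of such functors induce $R$-linear maps. The \emph{kernel} of $F$ is the thick subcategory $\{X\mid F^*X=0\}$.

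\begin{lemma}\label{lemma:compare}
A natural transformation $G\to F$ of homological functors is invertible if $G^*\unit\to F^*\unit$ is bijective. In particular, $F=0$ if $F^*\unit=0$.
\end{lemma}

\begin{proof}
By the five lemma, the objects $X$ for which $G^*X\to F^*X$ is bijective form a thick subcategory. Now use~(a).
\end{proof}

\subsection*{The comparison map}
The points of $\Spc\cK$ are the proper thick subcategories $\cP$ such that $X\otimes Y\in\cP$ if and only if $X\in\cP$ or $Y\in\cP$. Its closed subsets are the intersections of the sets $\supp X:=\{\cP\mid X\notin\cP\}$. By \cite[Theorem~5.3]{Balmer10}, there is a continuous map $\rho\colon\Spc\cK\to\Spec R$ such that, for homogeneous $f\in R$,
\begin{equation}\label{eq:rho}
f\in\rho(\cP)\iff\cone(f)\notin\cP .
\end{equation}

The Verdier quotient $\cK/\cP$ has the same objects as~$\cK$. An object is zero in it exactly when it lies in~$\cP$, and a morphism with cone in $\cP$ becomes invertible. If $\Hom^*_{\cK/\cP}(\unit,Y)=0$, then (a) gives $\Hom^*_{\cK/\cP}(X,Y)=0$ for all~$X$, and taking $X=Y$ shows that $Y\in\cP$.

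\section{Residual functors}

Fix $\fp\in\Spec R$ and abbreviate
\[
k:=k(\fp),\qquad [X,Y]:=\Hom^*(X,Y)_\fp .
\]
Since localization is exact, the degree zero part $[X,-]^0$ is a homological functor.

\subsection*{The Koszul object}
Let $f_1,\dots,f_n$ generate $\fp R_\fp$ as in~(b). After clearing denominators, we may assume that they come from homogeneous elements of~$\fp$, of even degrees $d_1,\dots,d_n$. Choose exact triangles
\begin{equation}\label{eq:D}
D_i\longrightarrow\unit\xrightarrow{\ f_i\ }\Sigma^{d_i}\unit\longrightarrow\Sigma D_i ,
\end{equation}
and set $K_0:=\unit$, $K_i:=K_{i-1}\otimes D_i$ and $K:=K_n$. Tensoring \eqref{eq:D} with $K_{i-1}$ gives exact triangles
\begin{equation}\label{eq:K}
K_i\longrightarrow K_{i-1}\xrightarrow{\ f_i\ }\Sigma^{d_i}K_{i-1}\longrightarrow\Sigma K_i .
\end{equation}
Let $\pi\colon K\to\unit$ be the composite of the maps $K_i\to K_{i-1}$. For every $X$ we obtain an exact sequence
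\begin{equation}\label{eq:les}
[K_{i-1},X]\xrightarrow{f_i}[K_{i-1},X]\longrightarrow[K_i,X]\longrightarrow[K_{i-1},X]\xrightarrow{f_i}[K_{i-1},X],
\end{equation}
in which the second map preserves degrees and the others may shift them.

\begin{lemma}\label{lemma:koszul}
\begin{enumerate}[\rm(i)]
\item The module $[K,\unit]$ is a $k$-vector space with basis~$\pi$.
\item For every $f\in\fp$ we have $f\,\id_K=0$ in $[K,K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since the sequence is regular, \eqref{eq:les} shows by induction on $i$ that $[K_i,\unit]\cong R_\fp/(f_1,\dots,f_i)$, with generator the composite $K_i\to\unit$.

(ii) Each $f_i$ is a non-zero-divisor, so the same computation gives $[D_i,\unit]\cong R_\fp/(f_i)$. This module is even and is killed by~$f_i$. From \eqref{eq:D} we have an exact sequence of degree preserving maps
\[
[D_i,\Sigma^{d_i-1}\unit]\longrightarrow[D_i,D_i]\longrightarrow[D_i,\unit].
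\]
The element $f_i\,\id_{D_i}$ has even degree and maps to zero on the right. The term on the left vanishes in even degrees, because $d_i-1$ is odd. Hence $f_i\,\id_{D_i}=0$ in $[D_i,D_i]$. Tensoring with the other factors of $K$ gives $f_i\,\id_K=0$ in $[K,K]$, and the $f_i$ generate~$\fp R_\fp$.
\end{proof}

\subsection*{Uniqueness}
Call a homological functor $F$ \emph{residual at $\fp$} if each $R$-module $F^*X$ is a $k$-vector space. This means that homogeneous elements outside $\fp$ act bijectively and elements of $\fp$ act as zero. Put
\[
\cP(\fp):=\{X\in\cK\mid [K,X]=0\}.
\]
This is a thick subcategory, and it is proper by Lemma~\ref{lemma:koszul}(i).

\begin{prop}\label{prop:unique}
If $F$ is residual at~$\fp$, there are integers $m_\alpha$ and a natural isomorphism
\[
\bigoplus_\alpha\,[\Sigma^{m_\alpha}K,X]\stackrel{\sim}{\longrightarrow}F^*X .
\]
Consequently, if $F\neq0$ then its kernel is $\cP(\fp)$.
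\end{prop}

\begin{proof}
As $f_i$ acts as zero on $F^*K_{i-1}$, the triangle \eqref{eq:K} shows that $F^*K_i\to F^*K_{i-1}$ is surjective. Hence $F^*\pi\colon F^*K\to F^*\unit$ is surjective. Choose a $k$-basis of $F^*\unit$ consisting of elements $w_\alpha\in F(\Sigma^{m_\alpha}\unit)$, and lift them to $v_\alpha\in F(\Sigma^{m_\alpha}K)$.

The rule $g\mapsto F(g)(v_\alpha)$ defines natural $R$-linear maps $\Hom^*(\Sigma^{m_\alpha}K,X)\to F^*X$. They extend uniquely to the localizations at~$\fp$, because $F^*X$ is an $R_\fp$-module. Their sum is the map in the statement. For $X=\unit$ its source has the $k$-basis $(\Sigma^{m_\alpha}\pi)_\alpha$ by Lemma~\ref{lemma:koszul}(i), and $\Sigma^{m_\alpha}\pi$ is sent to~$w_\alpha$. So the map is bijective for $X=\unit$, and therefore for all $X$ by Lemma~\ref{lemma:compare}.

If $F\neq0$ the sum is nonempty, so it vanishes exactly when $[K,X]$ does.
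\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

\emph{Injectivity.} Let $\cP$ be a prime with $\rho(\cP)=\fp$, and consider the homological functor
\[
F(X):=\Hom_{\cK/\cP}(\unit,K\otimes X).
\]
A homogeneous $r\in R$ acts on $F^*X$ through the morphism $(r\cdot K)\otimes X$. For $s\notin\fp$, the cone of this morphism is $\cone(s)\otimes K\otimes X$, which lies in $\cP$ by~\eqref{eq:rho}. Thus $s$ acts bijectively. For homogeneous $f\in\fp$, Lemma~\ref{lemma:koszul}(ii) provides a homogeneous $s\notin\fp$ with $(sf)\cdot K=0$. Thus $f$ acts as zero, and $F$ is residual at~$\fp$.

No $D_i$ lies in~$\cP$, again by~\eqref{eq:rho}, so $K\notin\cP$. Therefore
\[
F^*X=0\iff K\otimes X\in\cP\iff X\in\cP .
\]
In particular $F\neq0$, and Proposition~\ref{prop:unique} gives $\cP=\cP(\fp)$.

\smallskip
\emph{Surjectivity.} Given $Y\in\cK$, consider the homological functor
\[
F(X):=[K,X\otimes Y]^0 ,
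\]
for which $F^*X=[K,X\otimes Y]$. It is residual at $\fp$ by Lemma~\ref{lemma:koszul}(ii), and its kernel is $\{X\mid X\otimes Y\in\cP(\fp)\}$. If $Y\in\cP(\fp)$, then $F^*\unit=0$ and the kernel is all of~$\cK$. If $Y\notin\cP(\fp)$, then $F^*\unit\neq0$ and the kernel is $\cP(\fp)$ by Proposition~\ref{prop:unique}. These two cases say that $\cP(\fp)$ is a prime tensor ideal.

For homogeneous $f\in R$, we have $\cone(f)\in\cP(\fp)$ if and only if $f$ acts bijectively on $[K,\unit]\cong k$, that is, if and only if $f\notin\fp$. Hence $\rho(\cP(\fp))=\fp$.

\smallskip
\emph{The topology.} By \eqref{eq:les}, the module $[K_i,X]$ vanishes if and only if $f_i$ acts bijectively on the finitely generated $R_\fp$-module $[K_{i-1},X]$. By Nakayama's lemma, this happens if and only if $[K_{i-1},X]=0$. Since $[K_0,X]=(H^*X)_\fp$, we conclude that
\[
\rho^{-1}(\fp)=\cP(\fp)=\{X\mid (H^*X)_\fp=0\}.
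\]
This holds for every~$\fp$, so $\rho(\supp X)=\{\fp\mid(H^*X)_\fp\neq0\}$. As $H^*X$ is finitely generated, this is the closed set $V(\Ann_RH^*X)$. Every closed subset of $\Spc\cK$ is an intersection of supports, so the continuous bijection $\rho$ is closed. It is therefore a homeomorphism. \qed

\begin{remark}
The noetherian hypothesis is used only in the last step, to know that the modules $\Hom^*(X,Y)$ are finitely generated. If it is dropped from~(b), the proof still shows that $\rho$ is a continuous bijection.
\end{remark}

\end{document}
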